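\documentclass{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\P{\ensuremath{\mathbb{P}}}
\def\A{\ensuremath{\mathbb{A}}}
\def\G{\ensuremath{\mathbb{G}}}
\def\O{\ensuremath{\mathcal{O}}}
\def\div{\mathrm{div}}
\def\Sym{\mathrm{Sym\,}}
\def\PP{P\!P}

\begin{document}

\title{Equivariant Chow cohomology of toric varieties,\\ one orbit at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Payne's theorem that the equivariant Chow cohomology ring of an arbitrary toric variety is the ring of integral piecewise polynomial functions on its fan. The point is that surjectivity follows from injectivity, applied to the closures of certain graphs.
\end{abstract}

Let $X = X(\Delta)$ be a toric variety over any field, with dense torus $T$ and character lattice $M$. For a cone $\sigma \in \Delta$, let $\iota_\sigma : O_\sigma \rightarrow X$ be the inclusion of the corresponding orbit, and set $M_\sigma = M/(\sigma^\perp \cap M)$. Then $A^*_T(O_\sigma)$ is the ring $\Sym M_\sigma$ of integral polynomials on $\sigma$, so an equivariant Chow cohomology class on $X$ determines one polynomial on each cone. Write
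\[
\PP^*(\Delta) \subset \bigoplus_{\sigma \in \Delta} \Sym M_\sigma
\]
for the ring of those collections that glue to a function on $|\Delta|$. Our purpose is to give a simpler proof of the following result \cite[Theorem 1]{Payne}.

\begin{theorem}[Payne] \label{main}
For every toric variety $X = X(\Delta)$, the map $\bigoplus_{\sigma \in \Delta} \iota_\sigma^*$ is an isomorphism of graded rings from $A^*_T(X)$ onto $\PP^*(\Delta)$.
\end{theorem}

\noindent Coefficients are integers, and $\Delta$ need not be complete or simplicial.

Injectivity is the easy half. It is also easy to realize a piecewise polynomial on a toric resolution of $X$, as a polynomial in divisor classes. The difficulty is to bring this class down to $X$. We show directly that it is enough to do so over each orbit separately.

\begin{theorem} \label{descent}
Let $\pi : X' \rightarrow X$ be the toric morphism given by a subdivision $\Delta'$ of $\Delta$, and let $c' \in A^k_T(X')$. Suppose there are classes $f_\sigma \in A^k_T(O_\sigma)$, for $\sigma \in \Delta$, such that $c'$ restricts to the pullback of $f_\sigma$ on every orbit lying over $O_\sigma$. Then there is a class $c \in A^k_T(X)$ with $\pi^* c = c'$ and $\iota_\sigma^* c = f_\sigma$ for all $\sigma$.
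\end{theorem}

For smooth toric varieties, descriptions of this kind go back to Bifet, De Concini, and Procesi in singular cohomology \cite{BDP} and to Brion in Chow theory \cite{Brion}. With rational coefficients, the simplicial case is treated in \cite{BV} and \cite{Brion}. Payne proved the general case by writing a resolution as a tower of blowups and arguing by induction on both the height of the tower and the dimension. At each stage he computes the cohomology of the center and of the exceptional divisor, using a K\"unneth formula, and applies a descent criterion of Kimura \cite[Theorem 3.1]{Kimura}. Kimura's method also underlies the extensions to operational $K$-theory by Anderson and Payne \cite{AP}, to cobordism by Gonz\'alez and Karu \cite{GK}, and to toric variety bundles by Carocci, Monin, and Nabijou \cite{CMN}. For complete varieties there is another approach to $A^*_T(X)$, through Kronecker duality. It gives a localization theorem \cite{Gonzales} and a description by Minkowski weights \cite{Suzuki}; in the latter paper the comparison with piecewise polynomials is made by invoking Theorem \ref{main}.

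The new ingredient here is Lemma \ref{graph}. Descent along $\pi$ normally requires comparing the two pullbacks of $c'$ to $X' \times_X X'$. But $\pi$ has an equivariant section $s$ over each orbit, and it suffices to compare them on the closure of the graph of $s \circ \pi$. Up to normalization, this closure is a finite union of toric varieties, so the comparison follows from the easy half of Theorem \ref{main}. This observation replaces the tower of blowups, the double induction, the computations on centers and exceptional divisors, and Kimura's theorems. We do not need Brion's presentation in the smooth case either, and we assume only textbook facts.

The other ingredients are known, and we include their short proofs. Lemma \ref{smooth} rests on Billera's description of piecewise polynomials \cite{Billera}. The sections $s$ come from the proof of \cite[Lemma 1]{Payne}. The Euler class argument in Lemma \ref{detect} is that of Atiyah and Bott \cite{AB}. Defining an operator by lifting cycles to an envelope and pushing forward is Kimura's idea \cite{Kimura}.

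\section{Preliminaries}

Schemes are separated and of finite type over the ground field, and tori are split. A Chow cohomology class $c \in A^k(S)$ consists of homomorphisms
\[
c \, \cap : A_*(Y) \rightarrow A_{*-k}(Y),
\]
one for each morphism $Y \rightarrow S$, that commute with proper pushforward, flat pullback, and refined Gysin maps \cite[Chapter 17]{IT}. If $S$ is a smooth variety, then $c \mapsto c \cap [S]$ identifies $A^*(S)$ with the usual Chow ring, compatibly with pullbacks \cite[Corollary 17.4]{IT}. On smooth varieties we may therefore use the excision sequence, the surjectivity of pullback to a vector bundle, and the self-intersection formula \cite[Propositions 1.8 and 1.9, Corollary 6.3]{IT}.

As in \cite{EG} and \cite{Payne}, equivariant Chow cohomology is given by
\[
A^k_T(X) = A^k(X_T), \qquad X_T = (X \times E)/T,
\]
where $T \cong \G_m^n$ acts on $E = (\A^r \smallsetminus 0)^n$ by scaling the factors, and $r > k$. We fix $r$ larger than all degrees under discussion. Since $X_T$ is a Zariski locally trivial bundle over $(\P^{r-1})^n$ with fiber $X$, passing from $X$ to $X_T$ preserves smoothness, embeddings, and proper morphisms. We use the same letter for an equivariant morphism and for the morphisms that it induces.

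We have $A^*_T(\mathrm{pt}) = \Sym M$, with the sign chosen so that $u \in M$ pulls back to $c_1^T(\O(\div \chi^u))$ on $X$. If $H \subset T$ is a subtorus with character lattice $M_H$, then $A^*_T(T/H)$ is the quotient $\Sym M_H$ of $\Sym M$. In particular, it is an integral domain, and pullback along an equivariant map between two such orbits is restriction of polynomials.

By a \emph{$T$-toric variety} we mean a normal toric variety whose dense torus is $T/T_0$, for some subtorus $T_0$, regarded as a variety with an action of $T$. Each of its orbits is of the form $T/H$ for a subtorus $H$. A subdivision of its fan gives a proper birational equivariant morphism, and every fan has a smooth subdivision \cite[Sections 2.4 and 2.6]{Fulton}.

\section{Proof of Theorems \ref{main} and \ref{descent}}

We begin with what is needed about smooth fans.

\begin{lemma} \label{smooth}
If $X$ is smooth, then the image of $\bigoplus_{\sigma \in \Delta} \iota_\sigma^*$ is $\PP^*(\Delta)$.
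\end{lemma}

\noindent \emph{Proof:} Each affine chart $U_\sigma$ is an open subset of a representation of $T$, so $\Sym M$ surjects onto $A^*_T(U_\sigma)$. Hence the polynomials that a class determines on the faces of $\sigma$ are restrictions of a single polynomial, and the image lies in $\PP^*(\Delta)$.

For a ray $\rho$ with divisor $D_\rho$, the class $c_1^T(\O(D_\rho))$ maps to the piecewise linear function $x_\rho$ that is $1$ on the primitive generator of $\rho$ and $0$ on the other rays. Let $f \in \PP^*(\Delta)$. On a cone $\sigma$, the $x_\rho$ with $\rho \subset \sigma$ form a basis of $M_\sigma$ and the others vanish, so $f|_\sigma$ is uniquely an integral polynomial in these variables. Restricting to a face sets some variables to zero. The coefficient of a given monomial is therefore the same on all cones containing its rays, and $f$ is the sum of these monomials with these coefficients. Thus the $x_\rho$ generate $\PP^*(\Delta)$. \hfill $\Box$

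\vspace{10 pt}

Next we describe how to lift cycles. Let $\pi : Z' \rightarrow Z$ be the morphism of $T$-toric varieties given by a subdivision. For each cone $\sigma$ in the fan of $Z$, choose a cone $\sigma' \subset \sigma$ of the subdivision with the same dimension as $\sigma$. The two cones have the same span, so $O_{\sigma'} \rightarrow O_\sigma$ is an isomorphism. Its inverse is an equivariant section
\[
s : O_\sigma \rightarrow Z'.
\]
Given any morphism $Y \rightarrow Z_T$, let $p : Y' \rightarrow Y$ be the base change of $Z'_T \rightarrow Z_T$. A closed subvariety $V \subset Y$ has a dense open subset that maps into a single $(O_\sigma)_T$, and $s$ lifts this subset to $Y'$. We write $V'$ for the closure of the lift. Then $p$ maps $V'$ birationally onto $V$. It follows that $p_*$ is surjective on cycles, and that
\begin{equation} \label{projection}
c \cap [V] = p_*(\pi^* c \cap [V']) \quad \mbox{for } c \in A^*_T(Z).
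\end{equation}

\begin{lemma} \label{detect}
Let $Z$ be a $T$-toric variety. A class $c \in A^*_T(Z)$ that vanishes on every orbit is zero.
\end{lemma}

\noindent \emph{Proof:} The pullback of $c$ to a toric resolution also vanishes on every orbit, so by (\ref{projection}) we may assume that $Z$ is smooth. We use induction on the number of orbits, the case of one orbit being trivial. Let $i : O \rightarrow Z$ be the inclusion of a closed orbit, with stabilizer $H$ and codimension $d$. Then $c$ vanishes on $Z \smallsetminus O$, so $c = i_* a$ for some $a \in A^*_T(O)$, by excision. Hence
\[
0 = i^* c = e \cdot a,
\]
where $e$ is the top equivariant Chern class of the normal bundle. The affine chart around $O$ is $\A^d \times O$, and $H$ acts on each coordinate of $\A^d$ by a nonzero character. Up to sign, $e$ is the product of these characters in the domain $\Sym M_H$. Therefore $a = 0$. \hfill $\Box$

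\vspace{10 pt}

Now let $\pi : X' \rightarrow X$ and $c'$ be as in Theorem \ref{descent}, and fix sections $s$ as above. Equation (\ref{projection}) dictates how the class $c$ must act. For $Y \rightarrow X_T$ and a closed subvariety $V \subset Y$, we \emph{define}
\[
c \cap [V] = p_*(c' \cap [V']) \ \in \ A_{\dim V - k}(Y),
\]
and extend linearly to cycles on $Y$.

\begin{lemma} \label{graph}
For every cycle $z$ on $Y'$, we have $c \cap p_* z = p_*(c' \cap z)$.
\end{lemma}

\noindent \emph{Proof:} We may assume that $z = [W]$ for a closed subvariety $W \subset Y'$. Let $O \subset X'$ be the orbit such that the generic point of $W$ maps into $O_T$. The graph
\[
\Gamma = \{ (x, s(\pi(x))) : x \in O \} \ \subset \ X' \times_X X'
\]
is a single $T$-orbit, isomorphic to $O$ by the first projection. Let $Z$ be the normalization of its closure. In each affine toric chart of $X' \times X'$ that meets this closure, its coordinate ring is spanned by characters of the torus $O$. Hence $Z$ is a $T$-toric variety with dense orbit $\Gamma$. The projections $q_1, q_2 : Z \rightarrow X'$ are proper and equivariant, and $\pi q_1 = \pi q_2$.

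Any orbit of $Z$ lies over some orbit $O_\sigma$ of $X$, and so do its images under $q_1$ and $q_2$. By the hypothesis on $c'$, both $q_1^* c'$ and $q_2^* c'$ restrict on this orbit to the pullback of $f_\sigma$. Lemma \ref{detect} now gives
\begin{equation} \label{agree}
q_1^* c' = q_2^* c'.
\end{equation}

Let $Y'' = Y \times_{X_T} Z_T$, with the induced maps $q_1, q_2 : Y'' \rightarrow Y'$, which satisfy $p q_1 = p q_2$. The section $O \cong \Gamma \subset Z$ of $q_1$ lifts $W$ to a closed subvariety $W'' \subset Y''$ that $q_1$ maps birationally onto $W$. Set $V = p(W)$. At the generic point of $W''$ we have $q_2 = s \circ p \circ q_1$, so $q_2$ maps $W''$ onto $V'$, and $W'' \rightarrow V'$ gives the same extension of function fields as $W \rightarrow V$. Thus
\[
p_*[W] = m [V] \quad \mbox{and} \quad q_{2*}[W''] = m [V']
\]
for the same integer $m$, which is zero if $\dim V < \dim W$. By (\ref{agree}) and the projection formula,
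\[
p_*(c' \cap [W]) = p_* q_{1*} (q_1^* c' \cap [W'']) = p_* q_{2*} (q_2^* c' \cap [W'']) = m \, p_*(c' \cap [V']).
\]
The last term is $c \cap p_*[W]$. \hfill $\Box$

\vspace{10 pt}

\noindent \emph{Proof of Theorem \ref{descent}:} A nonzero rational function $\varphi$ on a subvariety $V \subset Y$ is also a rational function on $V'$, and $\div_V \varphi = p_* \div_{V'} \varphi$ \cite[Proposition 1.4]{IT}. By Lemma \ref{graph},
\[
c \cap \div_V \varphi = p_*(c' \cap \div_{V'} \varphi) = 0.
\]
So $c$ acts on $A_*(Y)$.

Let $h : A_*(Y_1) \rightarrow A_*(Y_2)$ be a proper pushforward, a flat pullback, or a refined Gysin map between schemes over $X_T$, and let $h' : A_*(Y_1') \rightarrow A_*(Y_2')$ be the corresponding map after base change. Then $h p_* = p_* h'$ \cite[Section 1.4, Proposition 1.7, Theorem 6.2(a)]{IT}, and $h'$ commutes with $c'$. For $z \in A_*(Y_1')$, Lemma \ref{graph} gives
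\[
h(c \cap p_* z) = p_* h'(c' \cap z) = p_*(c' \cap h' z) = c \cap h(p_* z).
\]
Since $p_*$ is surjective, $c$ commutes with $h$. Hence $c \in A^k_T(X)$.

If $Y \rightarrow X_T$ factors through $(O_\sigma)_T$, then $s$ gives a section of $p$ over all of $Y$, which is a closed embedding. For $\alpha \in A_*(Y)$, we get
\[
c \cap \alpha = p_*(c' \cap s_* \alpha) = s^* c' \cap \alpha = f_\sigma \cap \alpha.
\]
Thus $\iota_\sigma^* c = f_\sigma$. Finally, $\pi^* c$ and $c'$ agree on every orbit, so they are equal by Lemma \ref{detect}. \hfill $\Box$

\vspace{10 pt}

\noindent \emph{Proof of Theorem \ref{main}:} The map is a homomorphism of graded rings, and it is injective by Lemma \ref{detect}. To find its image, choose a smooth subdivision $\Delta'$ of $\Delta$, with corresponding resolution $\pi : X' \rightarrow X$.

For $c \in A^*_T(X)$, the class $\pi^* c$ determines a function $g \in \PP^*(\Delta')$, by Lemma \ref{smooth}. Each $\sigma \in \Delta$ is a union of cones of $\Delta'$ of the same dimension. Their orbits map isomorphically onto $O_\sigma$, so $g$ is given on each of them by the polynomial $\iota_\sigma^* c$. Hence the polynomials $\iota_\sigma^* c$ glue to $g$, and the image lies in $\PP^*(\Delta)$.

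Conversely, let $f \in \PP^k(\Delta)$. Then $f \in \PP^k(\Delta')$, so Lemma \ref{smooth} gives a class $c' \in A^k_T(X')$ that restricts to $f|_\tau$ on $O_\tau$ for all $\tau \in \Delta'$. If $O_\tau$ lies over $O_\sigma$, then $\tau \subset \sigma$, and $f|_\tau$ is the pullback of $f|_\sigma$. By Theorem \ref{descent}, there is a class $c \in A^k_T(X)$ with $\iota_\sigma^* c = f|_\sigma$ for all $\sigma \in \Delta$. \hfill $\Box$

\vspace{10 pt}

\noindent \textbf{Example} \ The reason for using graphs is visible when $\pi$ is the blowup of $\A^2$ at the origin, with exceptional curve $C$. The fiber product $X' \times_X X'$ is the union of the diagonal and $C \times C$. The second component has infinitely many $T$-orbits, so Lemma \ref{detect} does not apply to it. However, $s$ sends the origin to a fixed point $y \in C$, and the graphs all lie in the diagonal or in $C \times \{y\}$. On $C \times \{y\}$, equation (\ref{agree}) says only that an equivariant class on $\P^1$ with the same value at both fixed points is pulled back from a point.

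\begin{thebibliography}{99}

\bibitem{AP} D.~Anderson and S.~Payne, \emph{Operational $K$-theory}, Doc. Math. \textbf{20} (2015), 357--399.

\bibitem{AB} M.~Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983), 523--615.

\bibitem{BDP} E.~Bifet, C.~De Concini, and C.~Procesi, \emph{Cohomology of regular embeddings}, Adv. Math. \textbf{82} (1990), 1--34.

\bibitem{Billera} L.~Billera, \emph{The algebra of continuous piecewise polynomials}, Adv. Math. \textbf{76} (1989), 170--183.

\bibitem{Brion} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem{BV} M.~Brion and M.~Vergne, \emph{An equivariant Riemann--Roch theorem for complete, simplicial toric varieties}, J. Reine Angew. Math. \textbf{482} (1997), 67--92.

\bibitem{CMN} F.~Carocci, L.~Monin, and N.~Nabijou, \emph{Chow theory of toric variety bundles}, arXiv:2411.16883.

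\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{Fulton} W.~Fulton, \emph{Introduction to toric varieties}, Ann. of Math. Stud. 131, Princeton University Press, 1993.

\bibitem{IT} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Gonzales} R.~Gonzales, \emph{Equivariant operational Chow rings of $T$-linear schemes}, Doc. Math. \textbf{20} (2015), 401--432.

\bibitem{GK} J.~L.~Gonz\'alez and K.~Karu, \emph{Bivariant algebraic cobordism}, arXiv:1301.4210.

\bibitem{Kimura} S.~Kimura, \emph{Fractional intersection and bivariant theory}, Comm. Algebra \textbf{20} (1992), 285--302.

\bibitem{Payne} S.~Payne, \emph{Equivariant Chow cohomology of toric varieties}, Math. Res. Lett. \textbf{13} (2006), 29--41.

\bibitem{Suzuki} S.~Suzuki, \emph{The integral operational Chow ring of non-strict toric stacks}, arXiv:2612.19744.

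\end{thebibliography}

\end{document}
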